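\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{thmm}{Main Theorem}
\newtheorem*{hypH}{Hypothesis H}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\rb}{\overline\rho}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
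\newcommand{\sfm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}

\title{Companion forms modulo $p^n$ by rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adibhatla and Manoharmayum showed that a $p$-ordinary Hilbert newform with large Galois image which splits mod $p^n$ at the primes above $p$ has a companion form mod $p^n$. We give a simpler proof, which uses neither the mod $p$ companion form theorem nor the modularity theorem of Skinner and Wiles. A single kind of auxiliary prime makes the deformation problem rigid in all weights at once, and the companion is obtained by moving a weight $2$ form along its Hida family.
\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real field $F$ and an odd prime $p$. We write $\chi$ for the $p$-adic cyclotomic character and $\omega$ for the Teichm\"uller lift of its reduction. Consider a Hilbert newform $f$ over $F$ with parallel weight $k\geq2$, level $\fn$, character $\psi$ and Hecke eigenvalues $c(\fq,f)$, and let $\CO_f$ be the ring of integers of its coefficient field. A prime $\wp\mid p$ of $\CO_f$ determines a totally odd representation $\rho_f:G_F\to GL_2(\CO_{f,\wp})$ of determinant $\psi\chi^{k-1}$. At $\fq\nmid p\fn$ it is unramified, and $\Frob_\fq$ has trace $c(\fq,f)$.

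The form is \emph{$p$-ordinary} if $c(\fp,f)$ is a $\wp$-adic unit for all $\fp\mid p$. If moreover $\psi$ is unramified at $p$, then by \cite{W}
\begin{equation}\label{ord}
\rho_f|_{G_\fp}\sim\fm{\psi_{1\fp}\chi^{k-1}}{*}{0}{\psi_{2\fp}},\qquad
\psi_{2\fp}(\Frob_\fp)\equiv c(\fp,f)\bmod\wp,
\end{equation}
with $\psi_{1\fp},\psi_{2\fp}$ unramified. We say that $f$ \emph{splits mod $p^n$} if all these extensions split mod $p^n$.

Throughout, $\CO$ is a $p$-adic integer ring with uniformizer $\pi$, enlarged when necessary to contain the coefficients of the forms under discussion. A newform $g$ is a \emph{mod $p^n$ weak companion} of $f$ if $c(\fq,f)\equiv c(\fq,g)\Nm(\fq)^{k-1}\bmod p^n\CO$ for almost all $\fq$. When $\rho_f\bmod\wp$ is absolutely irreducible, this says that $\rho_f\sim\rho_g\otimes\chi^{k-1}\bmod p^n$.

The relation between splitting and companions mod $p$ was predicted by Serre. It was proved by Gross \cite{Gross} and Coleman--Voloch \cite{CV} over $\Q$, and by Gee \cite{Gee} over totally real fields. Our subject is its extension to higher powers of $p$, which is due to Adibhatla and Manoharmayum \cite{AM}.

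\begin{thmm}
Suppose that $p$ is unramified in $F$, that $f$ is $p$-ordinary, that $\fn$ is squarefree, and that $\psi$ is unramified at $p$ and has order prime to $p$. Fix $n\geq1$. Put $\kk=\CO_f/\wp$, $W=W(\kk)$, $\rho_{f,n}=\rho_f\bmod p^n$ and $\rb_f=\rho_f\bmod\wp$, and impose the following.
\begin{itemize}
\item Global conditions.
\begin{enumerate}
\item[(GC1)] The image of $\rho_{f,n}$ lies in $GL_2(W/p^n)$.
\item[(GC2)] $\rb_f(G_F)\supseteq SL_2(\kk)$, and $\sfm1101\in\rho_{f,n}(G_F)$ if $p=3$.
\end{enumerate}
\item Local conditions.
\begin{enumerate}
\item[(LC1)] $c(\fp,f)^2\not\equiv\psi(\Frob_\fp)\bmod\wp$ for all $\fp\mid p$.
\item[(LC2)] $\rb_f(\Frob_\fq)$ has order divisible by $p$ whenever $\fq\mid\fn$, $\Nm(\fq)\equiv1\bmod p$ and $\rb_f$ is unramified at $\fq$.
\end{enumerate}
\end{itemize}
Let $k'\geq 2$ be minimal subject to $k+k'\equiv2\bmod(p-1)p^{n-1}$.
\begin{enumerate}
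\item[(a)] If $f$ splits mod $p^n$, it has a $p$-ordinary mod $p^n$ weak companion $g$ of weight $k'$ and character $\psi$. One can choose $g$ so that
\begin{equation}\label{atp}
c(\fp,f)\,c(\fp,g)\equiv\psi(\Frob_\fp)\bmod\pi\quad\text{for all }\fp\mid p.
\end{equation}
\item[(b)] Conversely, suppose $f$ has a $p$-ordinary mod $p^n$ weak companion $g$ of weight $k'$ and character $\psi$. If $k\equiv1\bmod(p-1)p^{n-1}$, assume also \eqref{atp}. Then $f$ splits mod $p^n$.
\end{enumerate}
\end{thmm}

The substance of the theorem is (a). The elementary converse (b) is stated in \cite{AM} without the proviso, but the proviso cannot be omitted. In weight $1+(p-1)p^{n-1}$ every form is its own weak companion, and Section \ref{degenerate} exhibits such a form which satisfies all the hypotheses and does not split.

The proof in \cite{AM} lifts $\rho_n=\rho_{f,n}\otimes\chi^{1-k}$ to characteristic $0$ by the method of Ramakrishna \cite{Ram} and Taylor \cite{Tay}, and then applies the theorem of Skinner and Wiles \cite{SW}. That theorem needs a mod $p$ companion as input. The input comes from \cite{Gee}, where it is constructed from a separate application of Ramakrishna's method, Kisin's theorem \cite{Kis} and Hida theory.

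We do not lift $\rho_n$ directly. We use it to choose auxiliary primes for which its residual representation has exactly one deformation in each weight. The weight $2$ deformation is modular by Kisin's theorem. Hida theory carries it to a form $g$ of weight $k'$, and uniqueness forces $\rho_g\equiv\rho_n\bmod p^n$. This simplifies the proof in three ways.
\begin{itemize}
\item The theorems of Skinner--Wiles and Gee are not used, and Ramakrishna's method is applied only once.
\item At all auxiliary primes Frobenius acts as a transvection. We therefore need no vanishing theorem for the cohomology of finite linear groups, and no separate Selmer group argument for $p=3$ or $\kk=\F_5$.
\item One lemma handles the local conditions at all primes, and no deformation rings appear.
\end{itemize}

Several ideas are borrowed. Recognising a mod $p^n$ representation as modular through the vanishing of a Selmer group is Khare's idea \cite{Kh}, and Khare and Ramakrishna \cite{KR} combine it with Hida families over $\Q$. The route through weight $2$ is Gee's. The local conditions and the duality argument come from \cite{Ram,Tay}. One transvection prime is used in \cite{Tay,Gee,AM} to deal with exceptional images before primes of a second kind are introduced; our observation is that the second kind is unnecessary. For other lifting theorems mod $p^n$, see Camporino--Pacetti \cite{CP} over $\Q$ and Nikoloski--Patrikis \cite{NP} for general reductive groups. The hypotheses of the latter include a cohomological vanishing condition of the sort avoided here.

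\section{Toolkit}

We need one lemma on local deformations and two on matrix groups. In this section $\kk$ is any finite field of characteristic $p$, and $W\subseteq\CO$ is its Witt ring. Let $M$ be the space of trace zero $2\times2$ matrices over $\kk$, with the conjugation action, and let $\fb\subset M$ consist of the upper triangular ones. Put
\[
E=\fm0100,\qquad E'=\fm0010,\qquad u=1+E .
\]
We write $h^i$ for $\dim_\kk H^i$. A \emph{line} is a free direct summand of rank one.

\subsection{Admissible local deformations}

Let $\rb:G_F\to GL_2(\kk)$ be continuous, and let $G_F$ act on $M$ through $\rb$. For a prime $\fq$, put $d_\fq=[F_\fq:\Q_p]$ if $\fq\mid p$ and $d_\fq=0$ otherwise.

\begin{df}
A \emph{marking} of $\fq$ is a $G_\fq$-stable line in $\kk^2$ such that, in an adapted basis, $\rb|_{G_\fq}=\sfm{\bar\alpha}{\bar b}{0}{\bar\beta}$ with $\bar\beta$ unramified, and one of the following holds:
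\begin{itemize}
\item (\emph{principal} case) $\bar\alpha/\bar\beta\notin\{1,\bar\chi\}$;
\item (\emph{Steinberg} case) $\fq\nmid p$, $\bar\alpha/\bar\beta=\bar\chi$, and $\rb|_{G_\fq}$ is not scalar.
\end{itemize}
Let $\delta:G_\fq\to W^\times$ be a lift of $\det\rb$, unramified in the Steinberg case. A lift of $\rb|_{G_\fq}$ to $\CO$ or $\CO/\pi^m$ with determinant $\delta$ is \emph{admissible} if it stabilises a line lifting the marked one, acts on the quotient by an unramified character $\beta$, and satisfies $\beta^2\chi=\delta$ in the Steinberg case.
\end{df}

As $\rb|_{G_\fq}$ is not scalar, the marked line is the only line with character $\bar\alpha$. In the Steinberg case $\beta$ is determined: it is the square root of $\delta/\chi$ lifting $\bar\beta$.

\begin{lem}\label{local}
Let $\fq$ be a marked prime and $m\geq1$.
\begin{enumerate}
\item[(a)] The line in the definition of an admissible lift is unique.
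\item[(b)] Every admissible lift to $W/p^m$ is the reduction of an admissible lift to $W/p^{m+1}$.
\item[(c)] There is a subspace $L_\fq\subseteq H^1(G_\fq,M)$ of dimension $h^0(G_\fq,M)+d_\fq$, independent of $\delta$, with the following property. If $r$ is an admissible lift to $\CO/\pi^{m+1}$ and $z$ is a cocycle with values in $M\otimes_\kk\CO/\pi$, then $(1+\pi^mz)r$ is admissible if and only if $[z]\in L_\fq\otimes_\kk\CO/\pi$. In the Steinberg case $L_\fq$ is the image of $H^1(G_\fq,\kk E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write an admissible lift as $r=\sfm{\alpha}{b}{0}{\beta}$. By local duality, $h^2(G_\fq,\kk E)$ is $0$ in the principal case and $1$ in the Steinberg case.

\smallskip\noindent\emph{Part (a).} If a second such line is spanned by $(1,x)^t$ and has character $\alpha'$, then $bx=\alpha'-\alpha$ and $(\alpha'-\beta)x=0$. If $\bar\alpha\ne\bar\beta$, the second equation gives $x=0$. Otherwise we are in the Steinberg case, so $\alpha'=\alpha$ and $\bar b\neq0$, and the first equation gives $x=0$.

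\smallskip\noindent\emph{Part (b).} Lift $\beta$ to an unramified character mod $p^{m+1}$, taking the prescribed one in the Steinberg case, and lift $\alpha$ as $\delta/\beta$. It remains to lift the cocycle $b/\beta$. Coboundaries lift, so we need the surjectivity of
\[
H^1\bigl(G_\fq,(W/p^{m+1})(\alpha/\beta)\bigr)\longrightarrow H^1\bigl(G_\fq,(W/p^{m})(\alpha/\beta)\bigr).
\]
This follows from $H^2(G_\fq,\kk E)=0$ in the principal case, and from Kummer theory in the Steinberg case.

\smallskip\noindent\emph{Part (c).} Let $Z$ be the space of cocycles $G_\fq\to\fb$ whose diagonal is unramified (principal case) or zero (Steinberg case), and let $L_\fq$ be its image in $H^1(G_\fq,M)$. By (a), the line of an admissible $(1+\pi^mz)r$ agrees with that of $r$ mod $\pi^m$. Conjugation by a matrix $1+\pi^mY$ then makes the two lines equal, and such conjugations amount to changing $z$ by a coboundary. Finally, $(1+\pi^mz)r$ is admissible with the same line as $r$ exactly when $z\in Z\otimes\CO/\pi$. This proves the equivalence.

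By the local Euler characteristic formula, the cocycles with values in $\kk E$ form a space of dimension $1+d_\fq+h^2(G_\fq,\kk E)$. In the principal case the unramified diagonal contributes one more dimension, since its obstruction lies in $H^2(G_\fq,\kk E)=0$. So $\dim Z=2+d_\fq$ in both cases. The coboundaries of elements of $\fb$ lie in $Z$. The coboundary of $E'$ does not, because its first column is $(\bar b/\bar\alpha,\ \bar\beta/\bar\alpha-1)^t$. The space of all coboundaries has dimension $3-h^0(G_\fq,M)$, so
\[
\dim L_\fq=(3+d_\fq)-\bigl(3-h^0(G_\fq,M)\bigr).\qedhere
\]
\end{proof}

\subsection{Transvections in $SL_2(W/p^n)$}

Direct calculation gives $(u-1)M=\fb$, $M^{SL_2(\kk)}=0$ and
\begin{equation}\label{conj}
\fm abcd E\fm abcd^{-1}=\fm{-ac}{a^2}{-c^2}{ac}\qquad\text{if }ad-bc=1.
\end{equation}
Every element of $\kk$ is a sum of two squares, so \eqref{conj} shows that the $SL_2(\kk)$-conjugates of $E$ generate $M$ additively. Since $\fb$ is the orthogonal complement of $E$ for the trace form, it follows that $\fb$ contains no non-zero $SL_2(\kk)$-stable subgroup.

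The next two statements are versions of results in \cite[\S2.2]{AM}. The first is proved by Serre's argument \cite[IV-23]{Se}. We deduce the second from the braid relation, with no induction on $n$ and no distinction of cases.

\begin{lem}\label{image}
Let $G\subseteq GL_2(W/p^n)$ be a subgroup which has an element of determinant $-1$ and whose reduction contains $SL_2(\kk)$. If $p=3$, assume that $u\in G$. Then $[G,G]=SL_2(W/p^n)$.
\end{lem}

\begin{proof}
It suffices to show that $G\supseteq SL_2(W/p^n)$. Indeed, $G$ then contains $\mathrm{diag}(-1,1)$, whose commutator with an elementary matrix $e$ is $e^{-2}$. This already settles the case $n=1$, so in general $H=G\cap SL_2(W/p^n)$ maps onto $SL_2(\kk)$.

Choose $1+X\in H$ with $X\equiv E\bmod p$, taking $X=E$ if $p=3$. Then $X^2\equiv0\bmod p$ and $X^p\equiv0\bmod p^2$. The binomial theorem gives $(1+X)^{p^m}\equiv1+p^mE\bmod p^{m+1}$ for $1\le m<n$. Taking products of conjugates, we find that $H\bmod p^{m+1}$ contains $1+p^mM$ for each such $m$. Hence $H=SL_2(W/p^n)$.
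\end{proof}

\begin{lem}\label{braid}
A cocycle $\xi:SL_2(W/p^n)\to M$ with $\xi(u)\in\fb$ is a coboundary.
\end{lem}

\begin{proof}
As $\fb=(u-1)M$, we may assume that $\xi(u)=0$. The matrix $u'=1-E'$ is conjugate to $u$, so $\xi(u')=(u'-1)Y$ for some $Y\in M$. Subtracting the coboundary of a multiple of $E$ preserves $\xi(u)=0$ and makes $Y$ lower triangular. Then $\xi(u')\in\kk E'$.

Consider the homomorphism $r(\gamma)=(1+\epsilon\xi(\gamma))\bar\gamma$ to $SL_2(\kk[\epsilon]/\epsilon^2)$. We have arranged that $r(u)=u$ and $r(u')=1+sE'$ for some $s$. Apply $r$ to the relation $uu'u=u'uu'$. The upper right entries give $2+s=1$, so $\xi(u')=0$.

Now let $t=\mathrm{diag}(\zeta,\zeta^{-1})$ with $\zeta$ a Teichm\"uller unit, and write $r(t)=\sfm abcd$. Since $tut^{-1}$ commutes with $u$, the matrix \eqref{conj} commutes with $E$. Its diagonal entries are therefore equal, and $c=0$ because $2a$ is a unit. The same argument with $u'$ gives $b=0$. So $r(t)$ is diagonal and has order prime to $p$, which forces $\xi(t)=0$.

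The elements $\zeta^2$ generate $W/p^n$ additively, since they do so mod $p$. Thus $u$, $u'$ and the matrices $t$ generate a group containing all elementary matrices, which is $SL_2(W/p^n)$. Hence $\xi=0$.
\end{proof}

\section{Constructing modular lifts of mod $p^n$ representations}

Let $G'$ be the closed commutator subgroup of $G_F$. In this section $\rho_n:G_F\to GL_2(W/p^n)$ is a continuous representation with reduction $\rb$, subject to the following condition.

\begin{hypH}
$\rho_n$ is totally odd and $\rho_n(G')=SL_2(W/p^n)$.
\end{hypH}

Characters are trivial on $G'$. So the hypothesis is invariant under twisting, and $M$ and its Tate dual $M(1)$ are the same $G'$-module. Neither has non-zero $G'$-invariants.

\subsection{A rigid deformation problem}

Let $S$ be a finite set of marked primes containing the primes above $p$ and those where $\rho_n$ ramifies. Let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and $\infty$. Suppose $\delta:G_S\to W^\times$ lifts $\det\rb$ and is unramified at the Steinberg primes. A lift of $\rb$ has \emph{type $(S,\delta)$} if it factors through $G_S$, has determinant $\delta$, and is admissible at every prime of $S$.

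Let $\Sel(S)\subseteq H^1(G_S,M)$ be the Selmer group defined by the spaces $L_\fq$, and let $\Sel^*(S)\subseteq H^1(G_S,M(1))$ be the one defined by their annihilators. Neither depends on $\delta$. We use two standard consequences of global duality. The first is Wiles' formula \cite[(8.7.9)]{NSW}. Each real place has $h^0=1$, so it reads
\begin{equation}\label{wiles}
\dim\Sel(S)-\dim\Sel^*(S)=\sum_{\fq\in S}d_\fq-[F:\Q]=0 .
\end{equation}
The second is the Poitou--Tate exact sequence (see \cite[proof of Lemma 1.1]{Tay})
\begin{equation}\label{PT}
H^1(G_S,M)\to\bigoplus_{\fq\in S}\frac{H^1(G_\fq,M)}{L_\fq}\to\Sel^*(S)^\vee\to H^2(G_S,M)\to\bigoplus_{\fq\in S}H^2(G_\fq,M).
\end{equation}

Call $\fr\notin S$ a \emph{transvection prime} if $\Nm(\fr)\equiv1\bmod p^n$ and $\rho_n(\Frob_\fr)=u$ for some choice of Frobenius. The line fixed by $u$ is a Steinberg marking of $\fr$, and $\rho_n$ is admissible there.

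\begin{prop}\label{kill}
After finitely many transvection primes are added to $S$, both $\Sel(S)$ and $\Sel^*(S)$ vanish.
\end{prop}

\begin{proof}
By \eqref{wiles}, if one of the groups is non-zero then there are cocycles $\xi$ and $\eta$ representing non-zero classes in $\Sel(S)$ and $\Sel^*(S)$. It suffices to find a transvection prime $\fr$ with $\Sel(S\cup\{\fr\})\subsetneq\Sel(S)$.

The set $C=\{\sigma\in G':\rho_n(\sigma)=u\}$ is a coset of $N=G'\cap\ker\rho_n$, and
\begin{equation}\label{affine}
\xi(\nu\sigma)=\xi(\nu)+\xi(\sigma)\qquad(\nu\in N,\ \sigma\in G').
\end{equation}
Suppose that $\xi(C)\subseteq\fb$. Then $\xi(N)$ is an $SL_2(\kk)$-stable subgroup of $\fb$, hence zero. So $\xi|_{G'}$ factors through $SL_2(W/p^n)$, and it is a coboundary by Lemma \ref{braid}. This is impossible, because $M^{G'}=0$ makes restriction to $G'$ injective on $H^1$.

By \eqref{affine}, the set $\{\sigma\in C:\xi(\sigma)\in\fb\}$ is therefore either empty or a coset of the kernel of a non-zero homomorphism $N\to M/\fb$. It has relative measure at most $1/p$ in $C$. The same reasoning applies to $\eta$. As $2/p<1$, some $\sigma\in C$ has $\xi(\sigma)\notin\fb$ and $\eta(\sigma)\notin\fb$. Since $\chi(\sigma)=1$, Chebotarev's theorem gives a transvection prime $\fr$ with
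\[
\xi(\Frob_\fr)\notin\fb,\qquad\eta(\Frob_\fr)\notin\fb .
\]

The unramified classes in $H^1(G_\fr,M(1))$ form the line $M/(u-1)M=M/\fb$, so $\eta$ spans them. Let $x\in\Sel(S\cup\{\fr\})$. The local pairings of $x$ with $\eta$ sum to zero and vanish away from $\fr$, so the pairing at $\fr$ vanishes too. Thus $x$ annihilates the unramified classes at $\fr$, and is itself unramified there. This shows that $\Sel(S\cup\{\fr\})\subseteq\Sel(S)$. The class of $\xi$ is not in the smaller group, because a cocycle with class in $L_\fr$ sends $\Frob_\fr$ into $\kk E+(u-1)M=\fb$.
\end{proof}

\begin{thm}\label{rigid}
Suppose that $\Sel(S)$ and $\Sel^*(S)$ vanish, and let $\delta$ be any character as above.
\begin{enumerate}
\item[(a)] $\rb$ has a lift to $W$ of type $(S,\delta)$.
\item[(b)] Any two lifts of $\rb$ to $\CO/\pi^j$ of type $(S,\delta)$ are conjugate.
\end{enumerate}
\end{thm}

\begin{proof}
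\emph{Part (a).} The first map in \eqref{PT} is surjective and the last is injective. Let $r$ be a lift to $W/p^m$ of type $(S,\delta)$. The obstruction to lifting $r$ to $W/p^{m+1}$ with determinant $\delta$ lies in $H^2(G_S,M)$. It vanishes locally by Lemma \ref{local}(b), so such a lift $r'$ exists. By the same lemma there are local cocycles $z_\fq$ for which $(1+p^mz_\fq)r'|_{G_\fq}$ is admissible. Choose a cocycle $z$ on $G_S$ with $[z-z_\fq]\in L_\fq$ for all $\fq\in S$. Then $(1+p^mz)r'$ has type $(S,\delta)$ by Lemma \ref{local}(c). Start from $\rb$ and pass to the limit; the local lines are compatible by Lemma \ref{local}(a).

\smallskip\noindent\emph{Part (b).} If the two lifts agree mod $\pi^m$ with $1\le m<j$, then mod $\pi^{m+1}$ they differ by a factor $1+\pi^mz$. Lemma \ref{local}(c) puts $[z]$ in $\Sel(S)\otimes\CO/\pi=0$. So they agree mod $\pi^{m+1}$ after conjugation by some $1+\pi^mY$, and we conclude by induction.
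\end{proof}

\subsection{Modular lifts and proof of the Main Theorem}

From now on $p$ is unramified in $F$. Call $\rho:G_F\to GL_2(\CO)$ \emph{potentially ordinary} if it is unramified almost everywhere, $\chi^{-1}\det\rho$ has finite order, and for each $\fp\mid p$ its restriction to some open subgroup of $G_\fp$ comes from an ordinary $p$-divisible group. Given the condition on the determinant, the last condition holds whenever
\begin{equation}\label{BT}
\rho|_{G_\fp}\sim\fm{\alpha}{*}{0}{\beta}\quad\text{with $\beta(I_\fp)$ finite and }\alpha\neq\chi\beta .
\end{equation}
Indeed, such an extension is potentially semistable with Hodge--Tate weights $0$ and $1$, and non-zero monodromy would force $\alpha=\chi\beta$ (compare \cite[\S3]{Gee}).

We quote three results on newforms $h$ of parallel weight at least $2$.

\smallskip\noindent\textbf{(M1) Local-global compatibility} \cite{Car,W,Tay89,Sk}.
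\begin{enumerate}
\item[(i)] Suppose that $\fq\mid p$ and $c(\fq,h)$ is a unit, or that $\fq\nmid p$ divides the level exactly once. Then $\rho_h|_{G_\fq}$ has an unramified quotient character $\beta$ with $\beta(\Frob_\fq)\equiv c(\fq,h)\bmod\pi$. In the second case $\det\rho_h|_{G_\fq}$ is either ramified or equal to $\beta^2\chi$.
\item[(ii)] Conversely, let $\beta$ be an unramified quotient character of $\rho_h|_{G_\fq}$. If $\fq\nmid p$, assume that $\det\rho_h|_{G_\fq}$ is ramified or equal to $\beta^2\chi$. Then $c(\fq,h)\equiv\beta(\Frob_\fq)\bmod\pi$, and if $\fq\nmid p$ then $\fq$ divides the level exactly once. (When the determinant is $\beta^2\chi$, the local component of $h$ is special because it is infinite-dimensional.)
\end{enumerate}

\noindent\textbf{(M2) Hida theory} \cite[\S3]{Hi}, \cite[\S1]{W}. Let $h$ be $p$-ordinary of weight $\kappa$ and character $\psi_h$, and let $\kappa'\geq2$. There is a $p$-ordinary newform $h'$ of weight $\kappa'$ and character $\psi_h\omega^{\kappa-\kappa'}$, with the same prime-to-$p$ level as $h$, such that $c(\fq,h')\equiv c(\fq,h)\bmod\pi$ for every prime $\fq$.

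\smallskip\noindent\textbf{(M3) Kisin's theorem} \cite[Theorem 3.5.5]{Kis}. Let $\rho$ be potentially ordinary, with reduction absolutely irreducible on $G_{F(\mu_p)}$. Suppose $\rho\equiv\rho_h\bmod\pi$ for a weight $2$ newform $h$ with $\rho_h$ potentially ordinary. Then $\rho$ comes from a weight $2$ newform. (Kisin's additional condition for $p=5$ holds because $[F(\mu_5):F]=4$.)

\begin{prop}\label{modular}
Let $\kappa\geq2$, and let $\psi:G_F\to W^\times$ have finite order. Assume Hypothesis H, and suppose that:
\begin{enumerate}
\item[(i)] $\rho_n$, viewed over $\CO/p^n$, has type $(S,\psi\chi^{\kappa-1})$;
\item[(ii)] $\psi$ is ramified at each principal prime of $S$ not above $p$;
\item[(iii)] $\rb$ has a potentially ordinary lift coming from a weight $2$ newform.
\end{enumerate}
Enlarge $S$ as in Proposition \ref{kill}. Then there is a $p$-ordinary newform $g$ of weight $\kappa$ and character $\psi$ with $\rho_g\bmod p^n\sim\rho_n$. Moreover $\rho_g$ has type $(S,\psi\chi^{\kappa-1})$, and its traces lie in $W$.
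\end{prop}

\begin{proof}
Enlarging $S$ preserves the hypotheses. Theorem \ref{rigid}(a) gives a lift of $\rb$ of type $(S,\psi\omega^{\kappa-2}\chi)$. It satisfies \eqref{BT} because the primes above $p$ are principal, and $\rb$ is absolutely irreducible on $G'\subseteq G_{F(\mu_p)}$. By (M3) the lift is $\rho_h$ for a newform $h$ of weight $2$ and character $\psi\omega^{\kappa-2}$.

By (M1)(ii), the prime-to-$p$ level of $h$ is the product of the primes of $S$ not above $p$, and $c(\fq,h)$ reduces to $\bar\beta(\Frob_\fq)$ at each $\fq\in S$. In particular $h$ is $p$-ordinary. By (M2) there is a $p$-ordinary newform $g$ of weight $\kappa$ and character $\psi$ with the same two properties, such that $\rho_g$ lifts $\rb$.

By (M1)(i), at each $\fq\in S$ the representation $\rho_g$ has an unramified quotient $\beta$ lifting $\bar\beta$, with $\beta^2\chi=\det\rho_g$ at the Steinberg primes. The kernel of this quotient reduces to a line with character $\bar\alpha$, which must be the marked line. So $\rho_g$ has type $(S,\psi\chi^{\kappa-1})$, and Theorem \ref{rigid}(b) gives $\rho_g\bmod p^n\sim\rho_n$. It also shows that, modulo every power of $\pi$, $\rho_g$ is conjugate to the lift to $W$ of this type. Hence its traces lie in $W$.
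\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\fp\mid p$. As $p$ is unramified in $F$, we have $\chi(I_\fp)=\Z_p^\times$, so there is a Frobenius lift $\phi\in G_\fp$ with $\chi(\phi)=1$. By LC1, the eigenvalues $\psi_{1\fp}(\phi)$ and $\psi_{2\fp}(\phi)$ of $\rho_f(\phi)$ are distinct mod $\wp$. Splitting at $\fp$ therefore means that $\rho_{f,n}|_{G_\fp}$ is diagonal in an eigenbasis for $\phi$, a property unaffected by extension of coefficients.

\smallskip\noindent\emph{Part (a).} Put $\rho_n=\rho_{f,n}\otimes\chi^{1-k}$. It satisfies Hypothesis H by GC1, GC2 and Lemma \ref{image}, applied to the image of $\rho_{f,n}$. Its determinant is $\psi\chi^{k'-1}\bmod p^n$, and $\psi$ takes values in $W$ because its order is prime to $p$. Let $S$ be the set of primes dividing $p\fn$, marked as follows.
\begin{itemize}
\item At $\fp\mid p$, splitting gives $\rho_n|_{G_\fp}=\psi_{2\fp}\chi^{1-k}\oplus\psi_{1\fp}$. Mark the first summand, so that $\beta=\psi_{1\fp}$. Evaluation at $\phi$ shows that this is a principal marking.
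\item At the other primes $\fq$ of $S$, (M1)(i) gives an unramified quotient of $\rho_f\otimes\chi^{1-k}$. Mark the reduction of its kernel, which is defined over $\kk$ because $c(\fq,f)\in\CO_f$. If $\psi$ is ramified at $\fq$, then so is $\bar\alpha/\bar\beta$, since $\psi$ has order prime to $p$; the marking is principal. Otherwise $\alpha=\chi\beta$, and LC2 shows that $\rb|_{G_\fq}$ is not scalar; the marking is Steinberg.
\end{itemize}
This verifies (i) and (ii) of Proposition \ref{modular} with $\kappa=k'$.

For (iii), use (M2) to find a $p$-ordinary weight $2$ newform $h$ congruent to $f$. Then $\rho_h\otimes\omega^{1-k}$ is a modular lift of $\rb$. It satisfies \eqref{BT}, by (M1)(i) and because its eigenvalues at $\phi$ are distinct.

The proposition now yields a $p$-ordinary $g$ of weight $k'$ and character $\psi$ with $\rho_g\otimes\chi^{k-1}\sim\rho_f\bmod p^n$. Since $\rho_g$ is admissible at $\fp$, we have $c(\fp,g)\equiv\psi_{1\fp}(\Frob_\fp)\bmod\pi$, which is \eqref{atp}.

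\smallskip\noindent\emph{Part (b).} Apply \eqref{ord} to $f$ and to $g$. Over $\CO/p^n$ we obtain two $G_\fp$-stable lines in $\rho_{f,n}$. The first has character $\psi_{1\fp}\chi^{k-1}$. Since $\chi^{k+k'-2}\equiv1\bmod p^n$, the second has an unramified character, whose value at $\phi$ is congruent to $\psi(\phi)/c(\fp,g)$ mod $\pi$. Both are eigenlines for $\phi$, so they are complementary or equal.

If they are equal, then $\chi^{k-1}\bmod p^n$ is unramified, so $k\equiv1\bmod(p-1)p^{n-1}$. Comparing eigenvalues also gives $c(\fp,g)\equiv c(\fp,f)\bmod\pi$, and then \eqref{atp} contradicts LC1. Hence the lines are complementary, and $f$ splits mod $p^n$.
\end{proof}

\section{The exceptional weights: An example}\label{degenerate}

This section is not used above. It shows that part (b) of the Main Theorem is false without its proviso.

\begin{example}
Take $p=3$, $n=2$ and $k=7$, so that $k'=7$. Let $\theta$ be the unramified quadratic character of $G_{\Q_3}$. As $H^1(G_{\Q_3},\F_3(\theta))\neq0$, there is a non-split representation $\bar r=\sfm{\theta}{*}{0}{1}$ over $\F_3$.

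By \cite[Proposition 3.2]{Cal}, there are a totally real field $F$ in which $3$ splits completely and a totally odd surjection $\rb:G_F\to GL_2(\F_3)$ which restricts to $\bar r$ at each prime above $3$. After a further totally real base change, split at $3$ and linearly disjoint from the field cut out by $\rb$, we may assume that $\rb$ is unramified at all other primes. Let $\psi$ be the Teichm\"uller lift of $\det\rb$.

By the Langlands--Tunnell theorem, $\rb$ is modular. It is reducible at the primes above $3$, and $\rb(G_{F(\mu_3)})=GL_2(\F_3)$ because $\det\rb\neq\bar\chi$. Under these conditions \cite[Proposition 2.1.1 and Theorem 2.1.2]{BLGG} provide a potentially ordinary modular lift of weight $2$.

Let $S$ consist of the primes above $3$, which are principal, and one Steinberg prime $\fr$ with $\Nm(\fr)\equiv1\bmod9$ and $\rb(\Frob_\fr)=u$. Such a prime exists because $u\in\rb(G')$. Apply Proposition \ref{modular} to $\rho_1=\rb$ with $\kappa=7$. We obtain a $3$-ordinary newform $f$ of weight $7$ and character $\psi$, with coefficients in $\Z_3$.

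Its level is prime to $3$, because it is ordinary of weight greater than $2$ and $\psi$ is unramified at $3$. So the level is a product of distinct primes at which $\rb(\Frob)$ has order $3$, and LC2 holds. For $\fp\mid3$ we have $c(\fp,f)^2\equiv1$ and $\psi(\Frob_\fp)=-1$, so LC1 holds. Admissibility at $\fr$ shows that $\rho_f(\Frob_\fr)\bmod9$ is conjugate to $u$, so GC1 and GC2 hold as well.

Since $\chi^6\equiv1\bmod9$, the form $f$ is its own mod $9$ weak companion. But it does not split even mod $3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} R.~Adibhatla and J.~Manoharmayum. Higher congruence companion forms. \emph{Acta Arith.} 156 (2012); arXiv:1007.0181.

\bibitem{BLGG} T.~Barnet-Lamb, T.~Gee and D.~Geraghty. Congruences between Hilbert modular forms: constructing ordinary lifts, II. \emph{Math. Res. Lett.} 20 (2013); arXiv:1205.4491.

\bibitem{Cal} F.~Calegari. Even Galois representations and the Fontaine--Mazur conjecture. II. \emph{J. Amer. Math. Soc.} 25 (2012), 533--554.

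\bibitem{CP} M.~Camporino and A.~Pacetti. Congruences between modular forms modulo prime powers. \emph{Rev. Mat. Iberoam.} 34 (2018); arXiv:1312.4925.

\bibitem{Car} H.~Carayol. Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 19 (1986), 409--468.

\bibitem{CV} R.~Coleman and J.~F.~Voloch. Companion forms and Kodaira--Spencer theory. \emph{Invent. Math.} 110 (1992), 263--281.

\bibitem{Gee} T.~Gee. Companion forms over totally real fields, II. \emph{Duke Math. J.} 136 (2007), 275--284.

\bibitem{Gross} B.~H.~Gross. A tameness criterion for Galois representations associated to modular forms (mod $p$). \emph{Duke Math. J.} 61 (1990), 445--517.

\bibitem{Hi} H.~Hida. On $p$-adic Hecke algebras for $GL_2$ over totally real fields. \emph{Ann. of Math.} (2) 128 (1988), 295--384.

\bibitem{Kh} C.~Khare. Modularity of $p$-adic Galois representations via $p$-adic approximations. \emph{J. Th\'eor. Nombres Bordeaux} 16 (2004); arXiv:math/0210296.

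\bibitem{KR} C.~Khare and R.~Ramakrishna. Lifting torsion Galois representations. \emph{Forum Math. Sigma} 3 (2015); arXiv:1409.1834.

\bibitem{Kis} M.~Kisin. Moduli of finite flat group schemes, and modularity. \emph{Ann. of Math.} (2) 170 (2009), 1085--1180.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg. \emph{Cohomology of number fields}. Second edition, Springer, 2008.

\bibitem{NP} S.~Nikoloski and S.~Patrikis. Lifting mod $p^n$ Galois representations. Preprint (2026), arXiv:2610.23579.

\bibitem{Ram} R.~Ramakrishna. Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur. \emph{Ann. of Math.} (2) 156 (2002), 115--154.

\bibitem{Se} J.-P.~Serre. \emph{Abelian $l$-adic representations and elliptic curves}. A K Peters, 1998.

\bibitem{Sk} C.~Skinner. A note on the $p$-adic Galois representations attached to Hilbert modular forms. \emph{Doc. Math.} 14 (2009), 241--258.

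\bibitem{SW} C.~Skinner and A.~Wiles. Nearly ordinary deformations of irreducible residual representations. \emph{Ann. Fac. Sci. Toulouse Math.} (6) 10 (2001), 185--215.

\bibitem{Tay89} R.~Taylor. On Galois representations associated to Hilbert modular forms. \emph{Invent. Math.} 98 (1989), 265--280.

\bibitem{Tay} R.~Taylor. On icosahedral Artin representations. II. \emph{Amer. J. Math.} 125 (2003), 549--566.

\bibitem{W} A.~Wiles. On ordinary $\lambda$-adic representations associated to modular forms. \emph{Invent. Math.} 94 (1988), 529--573.

\end{thebibliography}

\end{document}
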